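\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{Optimal Matchings on Homomorphism Complexes of Chains in Graded Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


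\begin{abstract}
Braun and Hough found an optimal discrete Morse matching on the homomorphism complex of maximal chains in a product of chains.
We construct such a matching for every finite graded lattice, and we obtain a formula for the Betti numbers and a homology basis of embedded tori.
We then treat the complexes $\Hom(C_k,L)$ for chains $C_k$ of every length.
When $L$ is a Cohen--Macaulay lattice, their homology is torsion-free and is given explicitly by the flag $h$-vector; when $L$ is CL-shellable, they again have optimal matchings.
Torsion does occur for shellable posets that are not lattices and, with non-maximal chains, for lattices that are not Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism complex organizes the structure-preserving maps between two finite objects into a polyhedral complex.
The construction comes from graph coloring~\cite{BK}, and Kozlov~\cite{KozlovBook} proposed applying it to other structures.
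Braun and Hough~\cite{BH} did so for posets.
To a graded poset $P$ of rank $m$ they attached a complex $\Hom(C_m,P)$ whose vertices are the maximal chains of $P$.
Their main result~\cite[Theorem 5.1]{BH} states that if $P$ is a product of chains, then this complex has an optimal discrete Morse matching and free homology, with critical cells counted by multiset permutations having certain descent sets.
The Boolean case had been treated by Severs and White~\cite{SW}, and its homology goes back to Bj\"orner and Welker~\cite{BWe}.
Related matchings on spaces of directed paths were found by Ziemia\'nski~\cite{Z}.

In this paper we extend the theorem of Braun and Hough in two directions.
First, we show that $\Hom(C_m,L)$ has an optimal matching for \emph{every} finite graded lattice $L$ of rank $m$, and we compute its Betti numbers (Theorem~\ref{thm:max}).
Second, we let the test chain have \emph{any} length $k\le m$.
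For Cohen--Macaulay lattices we prove that $\Hom(C_k,L)$ has free homology and express its Betti numbers through the flag $h$-vector, and for CL-shellable lattices we construct an optimal matching (Theorem~\ref{thm:all}).
The second theorem covers all distributive, semimodular and supersolvable lattices, as well as face lattices of polytopes.
To our knowledge, for $k<m$ it is new even for products of chains.

The work closest to our first theorem lies in the theory of diagram groups.
We will see that $\Hom(C_m,L)$ collapses onto a Squier complex.
Guba and Sapir~\cite{GS} proved that all diagram groups have free homology, and they constructed minimal classifying spaces for those defined by a \emph{complete} rewriting system.
After this translation, their work gives the freeness assertion in Theorem~\ref{thm:max}, and it gives minimal CW models when, for instance, $L$ is distributive.
The point of Theorem~\ref{thm:max} is that optimality and the Betti number formula require no complete rewriting system.
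Our basis of tori is a geometric counterpart of Golod's theorem~\cite{Golod} that the homology algebra of a Shafarevich complex over a free algebra is generated in degrees zero and one.
The proofs below do not use the results of~\cite{BH,Golod,GS}.

The paper is organized as follows.
Section~\ref{sec:dmt} collects the tools we need from discrete Morse theory.
Section~\ref{sec:hom} defines the complexes and gives a small model for their homotopy type.
Section~\ref{sec:max} treats maximal chains, and Section~\ref{sec:all} treats chains of arbitrary length.
Section~\ref{sec:examples} contains special cases, together with examples showing that the hypotheses cannot be dropped.

\section{Discrete Morse Theory}\label{sec:dmt}

A \emph{family} is a finite collection of finite sets.
We write $A\prec B$ when $B$ is obtained from $A$ by adding one element.
The nonempty cells of each of our complexes will form a family in which $\prec$ is the facet relation.

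\begin{definition}
A \emph{matching} on a family is a set of disjoint pairs $A\prec B$.
For such a pair we write $B=u(A)$, and we call $A$ \emph{lower} and $B$ \emph{upper}.
Unmatched sets are \emph{critical}.
Direct each relation $A\prec B$ upward if it is matched and downward otherwise.
The matching is \emph{acyclic} if this digraph has no directed cycle; equivalently, there is no cycle
\[
A_1\prec u(A_1)\succ A_2\prec\cdots\prec u(A_r)\succ A_1
\]
with $r\ge2$ and the $A_i$ distinct.
An acyclic matching on a polyhedral complex $X$ is \emph{optimal} if for every $j$ it has exactly $\rank H_j(X;\ZZ)$ critical $j$-cells.
\end{definition}

\begin{theorem}[Forman~\cite{Forman}; see {\cite[Theorem 11.13]{KozlovBook}}]
A polyhedral complex with an acyclic matching is homotopy equivalent to a CW complex having one $j$-cell for each critical $j$-cell.
If the critical cells form a subcomplex, then the complex collapses onto it.
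\end{theorem}

For an optimal matching, all boundary maps of this CW complex must vanish, so the homology is free.
We use three standard ways of assembling matchings~\cite{Jonsson,KozlovBook}.
To \emph{toggle} $v$ in a family is to match $A$ with $A\cup\{v\}$ whenever $v\notin A$ and both sets belong to the family.

\begin{theorem}\label{thm:glue}
\begin{enumerate}
\item[(a)] Given an order-preserving map from a family to a poset, a union of acyclic matchings on the fibers is acyclic.
\item[(b)] Toggling $v$, together with any acyclic matching on the remaining sets, is acyclic.
\item[(c)] Acyclic matchings on two families yield an acyclic matching on their product whose critical elements are the pairs of critical elements.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), the map weakly decreases along arrows, so a cycle stays in one fiber.
In (b), no arrow removes $v$, so no cycle uses an arrow that adds $v$.
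In (c), match in the first coordinate if possible, and otherwise in the second.
The first coordinate is constant along any cycle, so the second coordinate would traverse a cycle of the second matching.
\end{proof}

\begin{claim}\label{cl:criterion}
Suppose that a polyhedral complex has an acyclic matching, and that for each critical cell $\sigma$ there is an integral cycle $z_\sigma$ equal to $\pm\sigma$ plus a combination of upper cells.
Then the matching is optimal, and the $z_\sigma$ form a basis of the homology.
\end{claim}

\begin{proof}
By acyclicity, the matrix of incidence numbers between lower $j$-cells and upper $(j+1)$-cells can be ordered so as to be triangular with diagonal entries $\pm1$.
Hence the critical cells, the upper cells $B$, and the boundaries $\partial B$ together form a basis of the cellular chains.
This remains true when each $\sigma$ is replaced by $z_\sigma$.
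The chain complex is therefore the direct sum of the groups $\ZZ z_\sigma$ and the acyclic complexes $\ZZ B\to\ZZ\,\partial B$.
\end{proof}

\section{Homomorphism Complexes}\label{sec:hom}

\subsection{General constructions}

All posets are finite.
A poset is \emph{graded of rank $m$} if all of its maximal chains have length $m$.
We write $\rk$ for the rank function and $\lessdot$ for the cover relation.
For subsets $A$ and $B$, the notation $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$.
Let $C_k$ be the chain $0<1<\cdots<k$.

\begin{definition}[\cite{BH,KozlovBook}]
The cells of $\Hom(C_k,P)$ are the tuples $(A_0,\dots,A_k)$ of nonempty subsets of $P$ with $A_0<A_1<\cdots<A_k$, ordered by entrywise inclusion.
Such a cell is a product of simplices and has dimension $\sum_i(|A_i|-1)$.
If $P$ is graded of rank $m$, we put $\Hom(P):=\Hom(C_m,P)$.
\end{definition}

We identify a cell with the set $\{(i,a):a\in A_i\}$, so that Section~\ref{sec:dmt} applies.
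Topological statements about a poset refer to its order complex.
Recall that order-preserving maps $f$ and $g$ with $f\le g$ are homotopic.
We also need the following result of Quillen.

\begin{theorem}[{\cite{Quillen}; see \cite[Theorem 10.10]{Bj95}}]\label{thm:relation}
Let $I$ be a lower order ideal in a product of posets $P\times Q$.
If $\{q:(p,q)\in I\}$ is contractible for every $p\in P$, and $\{p:(p,q)\in I\}$ is contractible for every $q\in Q$, then $P\simeq Q$.
\end{theorem}

\subsection{Weighted chains}

For a finite set $S$ of integers, let $e(S)$ be the number of pairs $\{i,i+1\}$ contained in $S$.
Let $L$ be a graded lattice of rank $m\geq1$, and let $c=\{\zero=x_0<\cdots<x_r=\one\}$ be a chain.
The elements of $L$ comparable with all of $c$ form a subposet $L_c$.
It is the ordinal sum of the sets $\{x_i\}$ and the nonempty open intervals $(x_{i-1},x_i)$, which we call its \emph{layers}.
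If $S(c)\subseteq[m-1]$ is the set of ranks missed by $c$, then the number of layers is $w(c)+1$, where
\[
w(c)=\sum_{i=1}^r\min(2,\rk x_i-\rk x_{i-1})=m-e(S(c)).
\]
Let $W_k(L)$ be the poset, under inclusion, of all such chains with $w(c)\ge k$.
It is closed under enlarging chains.

\begin{theorem}\label{thm:model}
For $0\le k\le m$ we have $\Hom(C_k,L)\simeq W_k(L)$.
\end{theorem}

\begin{proof}
Relate a cell $(A_0,\dots,A_k)$ to $c\in W_k(L)$ if every $A_i$ lies in $L_c$.
This relation is a lower order ideal, and we check the two hypotheses of Theorem~\ref{thm:relation}.

Fix $c$.
The related cells form $\Hom(C_k,L_c)$.
Let $\Lambda_0<\cdots<\Lambda_{w(c)}$ be the layers, and choose $s_i\in\Lambda_i$ for $0\le i\le k$.
For $i=0,1,\dots,k$ in turn, perform two operations on all cells: add $s_i$ to $A_i$ if $A_i$ meets a layer above $\Lambda_i$, and then delete from $A_i$ all elements of layers above $\Lambda_i$.
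The first operation produces a cell, because at this stage $A_{i-1}\subseteq\Lambda_0\cup\dots\cup\Lambda_{i-1}$, and $s_i$ lies below an element of $A_i$.
Next, for $i=k,k-1,\dots,0$ in turn, add $s_i$ to $A_i$ and then replace $A_i$ by $\{s_i\}$.
Each operation is order-preserving and comparable with the identity.
Their composite is constant, so $\Hom(C_k,L_c)$ is contractible.

Now fix a cell, and let $U=\{\zero,\one\}\cup A_0\cup\dots\cup A_k$.
The components of the incomparability graph of $U$ can be listed as $U_1<\cdots<U_s$, and $s\ge k+1$.
Put $a_j=\bigwedge U_j$ and $b_j=\bigvee U_j$.
These elements form a chain $c_0$, since $a_j\le b_j\le a_{j+1}$.
Either $U_j=\{a_j\}$, or $U_j$ lies in the open interval $(a_j,b_j)$.
Thus the $U_j$ lie in distinct layers of $L_{c_0}$.
It follows that $c_0\in W_k(L)$ and that $c_0$ is related to the cell.

An element $z$ comparable with all of $U$ cannot lie weakly between two incomparable elements.
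So, for each $j$, either $z\le a_j$ or $z\ge b_j$.
Consequently $c\cup c_0$ is a related chain whenever $c$ is, and $c\subseteq c\cup c_0\supseteq c_0$ contracts the poset of related chains.
\end{proof}

\section{Complexes of Maximal Chains}\label{sec:max}

Let $P$ be a graded poset.
For $x\le z$, let $\kappa(x,z)$ be the number of connected components of $\Hom([x,z])$.
For $x<z$, put
\[
\nu(x,z):=\sum_{\substack{x\le y<z\\ \rk y=\rk z-2}}\kappa(x,y)\bigl(|(y,z)|-1\bigr)\;-\sum_{x\le c\lessdot z}\kappa(x,c)\;+\;\kappa(x,z).
\]
Our first main result applies in particular to every graded lattice.

\begin{theorem}\label{thm:max}
Let $P$ be a graded poset in which any two distinct elements have at most one common upper cover.
Then $\Hom(P)$ has an optimal matching, and $H_j(\Hom(P);\ZZ)$ is free with a basis of fundamental classes of subcomplexes that are $j$-dimensional tori.
If $P$ has a least element $\zero$ and a greatest element $\one$, then
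\begin{equation}\label{eq:betti}
\rank H_j(\Hom(P);\ZZ)=\sum_{\zero=w_0<w_1<\cdots<w_j}\nu(w_0,w_1)\cdots\nu(w_{j-1},w_j)\,\kappa(w_j,\one).
\end{equation}
\end{theorem}

Adjoining a new least and a new greatest element changes neither the hypothesis nor the complex, so we assume that $\zero$ and $\one$ exist.
The proof has three parts: we reduce to a cubical complex, define a matching on it, and verify optimality.

\subsection{A cubical subcomplex}

For each interval $[y,z]$ of rank two, fix an element $b(y,z)\in(y,z)$.
By hypothesis, a cell of $\Hom([x,x'])$ cannot have two consecutive entries of size at least two.
So an entry $A_i$ of size at least two has singleton neighbors $\{y\}$ and $\{z\}$.
Call it \emph{wide} if it has at least two elements other than $b(y,z)$.
Let $Y(x,x')$ be the set of cells without wide entries.

\begin{claim}\label{cl:cubical}
$Y(x,x')$ is a subcomplex, and $\Hom([x,x'])$ collapses onto it by an acyclic matching of all the other cells.
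\end{claim}

\begin{proof}
Send a cell to the set of pairs $(y,z)$ that flank its wide entries.
This map is order-preserving, and its fiber over $\emptyset$ is $Y(x,x')$.
On any other fiber, take the lowest pair $(y,z)$ and toggle $b(y,z)$ in the entry that it flanks.
This matches the whole fiber, and Theorem~\ref{thm:glue}(a) applies.
\end{proof}

A \emph{path} from $x$ to $z$ is a vertex of $Y(x,z)$, that is, a saturated chain; we allow $x=z$.
A \emph{switch} from $y$ to $z$ is an edge $(\{y\},\{b(y,z),c\},\{z\})$ of $Y(y,z)$, where $[y,z]$ has rank two.
Concatenation, written as juxtaposition, embeds $Y(x,y)\times Y(y,z)$ in $Y(x,z)$.
Every $n$-cell of $Y(x,z)$ is uniquely a concatenation
\begin{equation}\label{eq:word}
\sigma=\pi_0\,r_1\,\pi_1\cdots r_n\,\pi_n
\end{equation}
of paths $\pi_i$ and switches $r_i$.
Its facets are obtained by \emph{releasing} a switch, that is, by replacing it with one of its two endpoints.

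\subsection{The discrete Morse matching}

In each component of each $Y(x,z)$, choose a vertex and call it a \emph{root}.
The choices are arbitrary.
A \emph{block} from $x$ to $z$ is an edge $\pi r$ of $Y(x,z)$ in which $\pi$ is a root and $r$ is a switch.

For $x\le c\lessdot z$, let $Y(x,c)z$ be the copy of $Y(x,c)$ in $Y(x,z)$ obtained by appending $z$.
These subcomplexes are pairwise disjoint.
Define a multigraph $\Gamma(x,z)$ whose vertices are their components and whose edges are the blocks from $x$ to $z$; a block joins the components containing its endpoints.
Choose a maximal spanning forest of $\Gamma(x,z)$.
Its edges are \emph{tree blocks}, and the remaining blocks are \emph{cycle blocks}.

Finally, let $F(x,z)$ be the subgraph of $Y(x,z)$ consisting of all vertices and of those edges that are a tree block followed by a path.

\begin{claim}\label{cl:forest}
$F(x,z)$ consists of one spanning tree in each component of $Y(x,z)$.
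For $x<z$, there are $\nu(x,z)$ cycle blocks from $x$ to $z$.
\end{claim}

\begin{proof}
We use induction on $\rk z-\rk x$, the case $x=z$ being trivial.
An edge of $Y(x,z)$ either lies in some $Y(x,c)z$ or has the form $\pi r$.
In the second case, let $\pi'$ be the root of the component of $\pi$.
Each endpoint of $\pi r$ is connected, inside one of the $Y(x,c)z$, to the corresponding endpoint of the block $\pi'r$.
Hence the components of $Y(x,z)$ correspond to those of $\Gamma(x,z)$.

The graph $F(x,z)$ is the union of the forests $F(x,c)z$ and the tree blocks from $x$ to $z$.
Contracting each tree in the former leaves the chosen forest of $\Gamma(x,z)$, which proves the first assertion.
The three terms in the definition of $\nu(x,z)$ count the edges, vertices and components of $\Gamma(x,z)$, which proves the second.
\end{proof}

For a vertex $\pi$ of $Y(x,z)$ that is not a root, let $\veps(\pi)$ be the first edge on the route in $F(x,z)$ from $\pi$ to its root.
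Then $\veps$ is a bijection from the non-root vertices to the edges of $F(x,z)$.

\begin{algorithm}\label{alg}
Given a cell $\sigma$ of $Y(\zero,\one)$ as in~\eqref{eq:word}, let $h\ge0$ be maximal such that $\pi_0r_1,\dots,\pi_{h-1}r_h$ are all cycle blocks.
\begin{enumerate}
\item[(i)] If $\pi_h$ is not a root, match $\sigma$ upward by replacing $\pi_h$ with $\veps(\pi_h)$.
\item[(ii)] If $\pi_h$ is a root and $h<n$, then $\pi_hr_{h+1}$ is a tree block, so $\pi_hr_{h+1}\pi_{h+1}=\veps(\pi)$ for a unique path $\pi$. Match $\sigma$ downward by replacing this edge with $\pi$.
\item[(iii)] If $\pi_h$ is a root and $h=n$, leave $\sigma$ critical.
\end{enumerate}
\end{algorithm}

\begin{claim}
Algorithm~\ref{alg} defines an acyclic matching.
\end{claim}

\begin{proof}
After replacement (i), the first $h$ cycle blocks are followed by a tree block.
After replacement (ii), they are followed by a path that is not a root.
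So both replacements preserve $h$, and they are mutually inverse.

Suppose that $\sigma\prec u(\sigma)\succ\sigma'$, where $\sigma'\neq\sigma$ is also lower.
Let $r$ be the new switch in $u(\sigma)$, and consider the switch released to obtain $\sigma'$.
It cannot lie to the right of $r$, since then $\sigma'$ would begin with $h$ cycle blocks followed by a tree block, and would be upper.
If it lies to the left of $r$, then the sum of the ranks at which switches occur is larger for $\sigma'$ than for $\sigma$.
If it is $r$ itself, then $\sigma'$ has the same switches as $\sigma$, and $\pi_h$ has moved one step toward its root.

Along a cycle, the sum of the ranks cannot increase, so only steps of the last kind occur.
But each of these decreases the total distance from the paths $\pi_i$ to their roots.
\end{proof}

\subsection{Optimality of the matching}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
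Combine the matchings of Claim~\ref{cl:cubical} and Algorithm~\ref{alg} using Theorem~\ref{thm:glue}(a).
The critical $j$-cells are the concatenations $\sigma=n_1\cdots n_j\pi$, where $n_i$ is a cycle block from $w_{i-1}$ to $w_i$, with $w_0=\zero$, and $\pi$ is a root of $Y(w_j,\one)$.
By Claim~\ref{cl:forest}, the right side of~\eqref{eq:betti} counts them.

The edge $n_i$ is not in $F(w_{i-1},w_i)$, so it closes a unique simple cycle $\gamma_i$ with that forest.
Concatenation embeds the torus $\gamma_1\times\cdots\times\gamma_j\times\{\pi\}$ as a subcomplex containing $\sigma$.
Any other $j$-cell of this torus has the form $n_1\cdots n_{i-1}f_if_{i+1}\cdots f_j\pi$, where $f_i$ is an edge of $F(w_{i-1},w_i)$.
Since $f_i$ begins with a tree block, this cell is upper by rule (ii).
So the fundamental cycles of the tori satisfy the hypothesis of Claim~\ref{cl:criterion}.
\end{proof}

\begin{remark}
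The complex $Y(\zero,\one)$ is a union of components of the Squier complex~\cite{GS} of the directed $2$-complex whose edges are the cover relations and whose $2$-cells are the switches.
Its components are therefore aspherical by a theorem of Farley~\cite{Farley}, and \cite[Theorem 9.9]{GS} also shows that its homology is free.
In general the switches cannot be directed so as to form a complete rewriting system.
When $\kappa$ is identically $1$, such a system would make the incidence algebra Koszul, and hence $P$ Cohen--Macaulay~\cite{Polo}.
This fails for the face lattice of a triangulated torus.
\end{remark}

\section{Chains of Arbitrary Length}\label{sec:all}

Let $L$ be a graded lattice of rank $m$.
For $J\subseteq[m-1]$, let $\alpha(J)$ be the number of chains in $L\setminus\{\zero,\one\}$ with rank set $J$.
The \emph{flag $h$-vector} $\beta$ is defined by $\alpha(J)=\sum_{T\subseteq J}\beta(T)$.
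We call $L$ \emph{Cohen--Macaulay} if the order complex of $L\setminus\{\zero,\one\}$ is Cohen--Macaulay over every field.
CL-shellable lattices have this property; see~\cite{Bj80,BW} for this and for the examples named in the introduction.

A \emph{run} of a set $U$ of integers is a maximal subset of consecutive integers.
We write $U^+:=U\cup\{i+1:i\in U\}$.
Our second main result is the following.

\begin{theorem}\label{thm:all}
Let $L$ be a graded lattice of rank $m$, let $1\le k\le m$, and put $d=m-k$.
\begin{enumerate}
\item[(a)] If $L$ is Cohen--Macaulay, then the integral homology of $\Hom(C_k,L)$ is free.
The reduced homology vanishes in degrees at most $d$, and for $j\ge1$,
\begin{equation}\label{eq:main}
\rank H_{d+j}(\Hom(C_k,L);\ZZ)=\sum_U\binom{j-1}{d+2j-|U|}\sum_{U\subseteq T\subseteq U^+\cap[m-1]}\beta(T),
\end{equation}
where $U$ ranges over the subsets of $[m-1]$ with exactly $j$ runs, none of size one.
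\item[(b)] If $L$ is CL-shellable, then $\Hom(C_k,L)$ has an optimal matching.
\end{enumerate}
\end{theorem}

We first study a family of auxiliary simplicial complexes and use it to prove (a).
We then build a matching whose critical cells satisfy the same recursion.

\subsection{Subsets with few consecutive pairs}

For a finite set $T$ of integers, let
\[
K_d(T):=\{S\subseteq T:e(S)\le d\}.
\]
This simplicial complex contains the empty face when $d\ge0$, and it has no faces when $d<0$.
The complex $K_0(T)$ is the independence complex of a union of paths, whose homotopy type is known~\cite{KozlovTrees}.
Fix a field $\FF$, and use augmented chain complexes to define
\[
p_T(d):=\sum_j\dim\widetilde H_{j-1}(K_d(T);\FF)\,t^j,\qquad
g_T(d):=\sum_j\dim\widetilde H_{j-1}(K_d(T),K_{d-1}(T);\FF)\,t^j.
\]
Thus $p_\emptyset(d)$ is $1$ for $d\ge0$ and $0$ otherwise, while $g_\emptyset(d)$ is $1$ for $d=0$ and $0$ otherwise.

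\begin{claim}\label{cl:rec}
Let $T\neq\emptyset$ and $v=\min T$, and put $T_s:=\{i\in T:i\ge v+s+2\}$. Then
\begin{align}
g_T(d)&=p_T(d)+t\,p_T(d-1),\label{eq:g}\\
p_T(d)&=\sum_{\substack{s\ge1\\ \{v,\dots,v+s\}\subseteq T}}t^s\,g_{T_s}(d-s+1).\label{eq:p}
\end{align}
\end{claim}

\begin{proof}
Adding $v$ to a subset of $T$ raises $e$ by at most one.
So $K_{d-1}(T)$ lies in the closed star of $v$ in $K_d(T)$, and the inclusion is zero on reduced homology.
The long exact sequence of the pair gives~\eqref{eq:g}.

The star is acyclic, so we may compute $p_T(d)$ modulo the star.
The quotient chain complex has as a basis the sets $S\subseteq T$ with $v\notin S$, $v+1\in S$ and $e(S)=d$.
Its boundary map only deletes elements that form runs of size one, and it never deletes $v+1$.
Therefore it splits according to the first run $\{v+1,\dots,v+s\}$ of $S$.
The rest of $S$ is an arbitrary set $S'\subseteq T_s$ with $e(S')=d-s+1$.
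Up to sign, the corresponding summand is the chain complex of the pair $(K_{d-s+1}(T_s),K_{d-s}(T_s))$, shifted by $s$.
This gives~\eqref{eq:p}.
\end{proof}

\begin{claim}\label{cl:closed}
For $T\ne\emptyset$ and every field $\FF$,
\[
p_T(d)=\sum_U\binom{j(U)-1}{d+2j(U)-|U|}\,t^{d+j(U)},
\]
where $U$ ranges over the sets with $U\subseteq T\subseteq U^+$ that have no run of size one, and $j(U)$ is the number of runs of $U$.
\end{claim}

\begin{proof}
Put $G_T=\sum_dg_T(d)q^d$.
By Claim~\ref{cl:rec}, $G_\emptyset=1$ and
\[
G_T=(1+qt)\sum_dp_T(d)q^d=(1+qt)\sum_st^sq^{s-1}G_{T_s}.
\]
The first run of a set $U$ as in the statement is $\{v,\dots,v+s\}$ for some $s\ge1$, and the rest of $U$ is an arbitrary such set for $T_s$.
By induction,
\[
G_T=\sum_U(1+qt)^{j(U)}\,t^{|U|-j(U)}\,q^{|U|-2j(U)}.
\]
Divide by $1+qt$ and extract the coefficient of $q^d$.
\end{proof}

\subsection{The homology groups}

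The next argument splits a cochain complex by descent type, in the manner of Davis's computation for reflection groups~\cite{Davis}.
Its input is the following standard fact~\cite{Garsia,StanleyBal}.
Grade the Stanley--Reisner ring over $\FF$ of $L\setminus\{\zero,\one\}$ by $\mathbb{N}^{m-1}$ according to ranks, and let $\theta_i$ be the sum of the variables of rank $i$.
If $L$ is Cohen--Macaulay, then this ring is a free $\FF[\theta_1,\dots,\theta_{m-1}]$-module with a homogeneous basis.

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
For $J\subseteq[m-1]$, let $V_J$ be the space of $\FF$-valued functions on chains with rank set $J$.
It is the component of the Stanley--Reisner ring in the squarefree degree $J$.
For $i\notin J$, multiplication by $\theta_i$ is the injection $V_J\to V_{J\cup\{i\}}$ given by pulling back along deletion of the element of rank $i$.
Regard these injections as inclusions, and let $B_T$ be the span of the basis elements of degree $T$.
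Freeness gives
\[
V_J=\bigoplus_{T\subseteq J}B_T\qquad\text{for all }J,
\]
and hence $\dim B_T=\beta(T)$.

Let $K$ be the poset of all faces of $K_d([m-1])$, including the empty face.
A simplex $c_0\supsetneq\cdots\supsetneq c_n$ of the order complex of $W_k(L)$ is determined by $c_0$ and the chain $S(c_0)\subsetneq\cdots\subsetneq S(c_n)$ in $K$.
So the cochain groups of $W_k(L)$ are
\[
C^n=\bigoplus_{S_0\subsetneq\cdots\subsetneq S_n\text{ in }K}V_{[m-1]\setminus S_0}.
\]
The coboundary is the usual alternating sum, in which the term omitting $S_0$ uses the inclusion $V_{[m-1]\setminus S_1}\subseteq V_{[m-1]\setminus S_0}$.
It therefore respects the decomposition into the spaces $B_T$.

The summand belonging to $T$ consists of the $B_T$-valued cochains on $K$ that are supported on chains with $S_0\cap T=\emptyset$.
This is the relative cochain complex of the pair $(K,K^T)$, where $K^T=\{S\in K:S\cap T\ne\emptyset\}$.
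The poset $K$ is a cone, and $S\mapsto S\cap T$ is a deformation retraction of $K^T$ onto the poset of nonempty faces of $K_d(T)$.
Hence $H^n(K,K^T;\FF)\cong\widetilde H^{n-1}(K_d(T);\FF)$.
By Theorem~\ref{thm:model},
\begin{equation}\label{eq:poincare}
\sum_n\dim H_n(\Hom(C_k,L);\FF)\,t^n=\sum_{T\subseteq[m-1]}\beta(T)\,p_T(d).
\end{equation}

By Claim~\ref{cl:closed}, the right side does not depend on $\FF$, so the integral homology is free.
The term $T=\emptyset$ equals $1$, and the other terms give~\eqref{eq:main}.
\end{proof}

\subsection{The discrete Morse matching}

By Bj\"orner and Wachs~\cite{BW}, $L$ is CL-shellable if and only if it has a \emph{recursive atom ordering}.
This is a total order on the atoms with the two properties below, where $R(b)$ denotes the set of atoms of $[b,\one]$ that cover some atom earlier than $b$.
\begin{enumerate}
\item[(R1)] For each atom $b\neq\one$, the interval $[b,\one]$ has a recursive atom ordering in which $R(b)$ is an initial segment.
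\item[(R2)] If $y\ge b$, then $y$ lies above an atom earlier than $b$ if and only if $y$ lies above an element of $R(b)$.
\end{enumerate}
Here ``above'' means $\ge$.
Fix these orderings recursively.
The ordering of the atoms of $[x,\one]$ depends on a saturated chain leading to $x$, which we suppress from the notation.

A maximal chain $x_0\lessdot\cdots\lessdot x_m$ has a \emph{descent} at $i\in[m-1]$ if $x_{i+1}\in R(x_i)$.
The lexicographic order on maximal chains is a shelling whose restriction sets are given by the descents~\cite{BW}.
Consequently $\beta(T)$ counts the maximal chains with descent set $T$.
The same holds in each interval $[x,\one]$, so the number of its maximal chains with a given descent set does not depend on the ordering.
The only chain without descents is the one that always takes the first atom.

From now on, $R$ denotes an initial segment of the atoms of $[x,\one]$.
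A chain $x=x_0\lessdot\cdots\lessdot x_n$ is \emph{$R$-falling} if $n=0$, or if $x_1\in R$ and $x_{i+1}\in R(x_i)$ for $1\le i<n$.
For $y\geq x$, define
\begin{align*}
\cD'(x,y,R)&:=\{A\subseteq[x,y):A\cup\{y\}\text{ has no lower bound in }R\},\\
\cD(x,y,R)&:=\{A\in\cD'(x,y,R):x\notin A\}.
\end{align*}

\begin{claim}\label{cl:falling}
The family $\cD'(x,y,R)$ has an acyclic matching whose critical sets all have size $\rk y-\rk x$ and are in bijection with the $R$-falling chains from $x$ to $y$.
If $y$ is strictly above an element of $R$, then the same is true of $\cD(x,y,R)$.
\end{claim}

\begin{proof}
If $x=y$, then $\cD'=\{\emptyset\}$.
Otherwise, toggle $x$.
The remaining sets are the sets $\{x\}\cup A$ for which $A\subseteq(x,y)$ and $A\cup\{y\}$ has a lower bound in $R$.
Send such a set to the first atom $b$ of $[x,\one]$ that is a lower bound of $A\cup\{y\}$.
This map is order-preserving, and $b\in R$ because $R$ is an initial segment.
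By (R2) applied to $\bigwedge(A\cup\{y\})$, the fiber over $b\leq y$ consists of the sets $\{x\}\cup A$ with $A\in\cD'(b,y,R(b))$.
Induction and Theorem~\ref{thm:glue} prove the first assertion.

For the second, let $b_0$ be the first atom below $y$, so that $b_0\in R$ and $b_0<y$.
Toggle $b_0$.
The remaining sets are the sets $\{b_0\}\cup A$ for which $A\subseteq(x,y)$, and $A\cup\{y\}$ has a lower bound in $R$, but $b_0$ is not a lower bound of it.
Sorting them as before gives one copy of $\cD'(b,y,R(b))$, with $b_0$ added to each set, for every $b\in R\setminus\{b_0\}$ below $y$.
No $R$-falling chain from $x$ to $y$ passes through $b_0$, since no element of $R(b_0)$ lies below $y$.
The first assertion now completes the proof.
\end{proof}

For $x<\one$ and $k\ge1$, let $\cS_k(x,R)$ be the family of tuples $(A_1,\dots,A_k)$ of nonempty sets such that
\[
\{x\}<A_1<\cdots<A_k=\{\one\}\qquad\text{and}\qquad A_1\text{ has no lower bound in }R.
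\]
When $R=\emptyset$, these are the cells of a polyhedral complex.
The \emph{critical polynomial} of a matching is the sum of $t^{\dim\sigma}$ over the critical cells $\sigma$, where $\dim\sigma=\sum_i(|A_i|-1)$.

Put $\ell(x):=m-\rk x$.
For a maximal chain $M$ of $[x,\one]$, let $\Des(M)$ be the set of ranks greater than $\rk x$ at which $M$ has a descent.
Let $\Des_R(M)$ be $\Des(M)\cup\{\rk x\}$ if the second element of $M$ is in $R$, and $\Des(M)$ otherwise.

\begin{claim}\label{cl:matching}
With $d=\ell(x)-k$, the family $\cS_k(x,R)$ has an acyclic matching with critical polynomial
\begin{equation}\label{eq:crit}
\sum_Mp_{\Des_R(M)}(d),
\end{equation}
where $M$ ranges over the maximal chains of $[x,\one]$.
\end{claim}

\begin{proof}
We use induction on $\ell(x)$, for all $k$ at once.
If $k>\ell(x)$, then the family is empty and the sum is zero.
If $k=1$, then each $K_d(\Des_R(M))$ is a full simplex, so~\eqref{eq:crit} counts the chains with $\Des_R(M)=\emptyset$.
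This number is $1$ if $R=\emptyset$ and $0$ otherwise, as is the number of cells.

Suppose that $2\le k\le\ell(x)$.
For a cell $\sigma$, let $b(\sigma)$ be the first atom of $[x,\one]$ lying strictly below every element of $A_2$.
It exists because $\{x\}<A_1<A_2$, and it is an order-preserving function of $\sigma$.
By Theorem~\ref{thm:glue}(a), we may treat separately each fiber $b(\sigma)=b$ with $b\notin R$, and the set of all cells with $b(\sigma)\in R$.

\medskip
\noindent\emph{Step 1: the fiber over $b\notin R$.}
Here no element of $R$ is strictly below $A_2$, so the condition on the lower bounds of $A_1$ holds automatically.
Toggle $b$ in $A_1$.
The remaining cells have $A_1=\{b\}$.
By (R2) applied to $\bigwedge A_2$, they form a copy of $\cS_{k-1}(b,R(b))$.
By induction, this fiber contributes exactly the terms of~\eqref{eq:crit} for which $M$ passes through $b$.

\medskip
\noindent\emph{Step 2: the cells with $b(\sigma)\in R$.}
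Put $y=\bigwedge A_2$.
As $\sigma$ grows, either $y$ decreases, or $y$ is unchanged and can enter $A_2$ but not leave it.
So Theorem~\ref{thm:glue}(a) allows us to fix $y$, and also to fix whether $y\in A_2$.

If $y\notin A_2$, then $A_1$ ranges over the nonempty subsets of $(x,y]$ with no lower bound in $R$.
Since $y$ is above an element of $R$, we have $A_1\neq\{y\}$.
Toggling $y$ in $A_1$ therefore matches all of these cells.

If $y\in A_2$, then $y$ is strictly above an element of $R$, and the cells form the product $\cD(x,y,R)\times\cE(y)$.
Here $\cE(y)$ is the family of tuples $A_2<\cdots<A_k=\{\one\}$ of nonempty sets in which $A_2$ has least element $y$.
In Step 3 we give $\cE(y)$ an acyclic matching with critical polynomial
\begin{equation}\label{eq:E}
\sum_{M'}g_{\Des(M')}(d'),\qquad d'=\ell(y)-k+2,
\end{equation}
where $M'$ ranges over the maximal chains of $[y,\one]$.
This sum does not depend on the atom ordering used in $[y,\one]$.

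If $\rk y-\rk x=s+1$, then $d'=d-s+1$, and the critical sets of $\cD(x,y,R)$ have dimension $s$.
By Claim~\ref{cl:falling} and Theorem~\ref{thm:glue}(c), the cells with $b(\sigma)\in R$ contribute
\[
\sum_{s\ge1}\ \sum_{\substack{x\lessdot\cdots\lessdot y\ R\text{-falling}\\ \rk y=\rk x+s+1}}t^s\sum_{M'}g_{\Des(M')}(d-s+1).
\]
Now let $M$ be a chain whose second element is in $R$, and put $T=\Des_R(M)$ and $v=\rk x=\min T$.
We have $\{v,\dots,v+s\}\subseteq T$ exactly when the first $s+1$ steps of $M$ are $R$-falling.
In that case $T_s$ is the descent set of the rest $M'$ of $M$.
By~\eqref{eq:p}, the displayed sum is the sum of the terms of~\eqref{eq:crit} not accounted for in Step 1.

\medskip
\noindent\emph{Step 3: the family $\cE(y)$.}
If $y=\one$, then $\cE(y)$ is a point for $k=2$ and is empty otherwise, in agreement with $g_\emptyset(2-k)$.
If $y<\one$ and $k=2$, then $\cE(y)$ is empty.
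In this case $|\Des(M')|\le d'-1$, so every term of~\eqref{eq:E} vanishes.

Let $y<\one$ and $k\ge3$.
The tuples with $A_2=\{y\}$ form a lower ideal isomorphic to $\cS_{k-2}(y,\emptyset)$.
Deleting $y$ from $A_2$ identifies the other tuples with $\cS_{k-1}(y,\emptyset)$ and lowers dimensions by one.
By induction, $\cE(y)$ has an acyclic matching with critical polynomial
\[
\sum_{M'}\bigl(p_{\Des(M')}(d')+t\,p_{\Des(M')}(d'-1)\bigr).
\]
By~\eqref{eq:g}, this equals~\eqref{eq:E} unless $d'\ge1$.
If $d'\ge1$, then the chain without descents contributes $1+t$ instead of $0$, and we must match one more pair.

In that case each of $\cS_{k-2}(y,\emptyset)$ and $\cS_{k-1}(y,\emptyset)$ has exactly one critical vertex, since $t$ divides $p_T$ for $T\ne\emptyset$.
The critical vertex of the latter gives a critical edge $\tau=(\{y,z\},A_3,\dots,A_k)$ of $\cE(y)$.
Its only facet in $\cE(y)$ is $\rho=(\{y\},A_3,\dots,A_k)$.
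In the complex $\cS_{k-2}(y,\emptyset)$, the edges matched with vertices form a spanning tree.
Rematch these same edges with vertices by directing the tree toward $\rho$.
The matching remains acyclic, and $\rho$ becomes the critical vertex.
Finally, match $\rho$ with $\tau$.
No cycle can use this pair, because $\tau$ has no other facet in $\cE(y)$.
The critical polynomial is now~\eqref{eq:E}.
\end{proof}

\subsection{Optimality of the matching}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
In $\Hom(C_k,L)$, toggle $\zero$ in $A_0$ and then toggle $\one$ in $A_k$.
The remaining cells form a copy of $\cS_k(\zero,\emptyset)$.
Claim~\ref{cl:matching} extends this to an acyclic matching with critical polynomial $\sum_T\beta(T)\,p_T(d)$.
Since $L$ is Cohen--Macaulay, this is the Poincar\'e polynomial by~\eqref{eq:poincare}.
\end{proof}

\section{Examples and Special Cases}\label{sec:examples}

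\subsection{Maximal chains}

\begin{corollary}\label{cor:runs}
If $L$ is a Cohen--Macaulay lattice, then $\Hom(L)$ has an optimal matching with $\sum_T\beta(T)$ critical $j$-cells.
The sum is over the sets $T\subseteq[m-1]$ whose run sizes $r_1,r_2,\dots$ satisfy $r_i\not\equiv1\pmod 3$ for all $i$ and $\sum_i\lceil r_i/3\rceil=j$.
\end{corollary}

\begin{proof}
The matching comes from Theorem~\ref{thm:max}.
For $d=0$, the only sets $U$ that contribute to~\eqref{eq:main} are those whose runs all have size two.
The condition $U\subseteq T\subseteq U^+$ then says that each run of $T$ consists of some number $a\geq 1$ of these pairs, separated by single elements and possibly followed by one more.
Such a run has size $3a-1$ or $3a$, and $T$ determines $U$.
\end{proof}

For the distributive lattice of order ideals of a naturally labeled poset $Q$, the number $\beta(T)$ counts linear extensions of $Q$ with descent set $T$~\cite[Section 3.13]{EC1}.
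If $Q$ is a disjoint union of chains, then these are multiset permutations, and Corollary~\ref{cor:runs} recovers the count of Braun and Hough.

\begin{corollary}
If $L$ is any graded lattice, then the suspension of each component of $\Hom(L)$ is homotopy equivalent to a wedge of spheres.
Moreover, $H_j(\Hom(L);\ZZ)=0$ implies $H_{j+1}(\Hom(L);\ZZ)=0$.
\end{corollary}

\begin{proof}
The suspension of a torus splits as a wedge of spheres.
So each basis element of positive degree in Theorem~\ref{thm:max} becomes spherical after one suspension.
This gives a homology isomorphism from a wedge of spheres to the suspended component, and both spaces are simply connected.
For the second assertion, note that $\nu\ge0$ and $\kappa\ge1$.
Hence deleting $w_{j+1}$ from a chain with a nonzero term in~\eqref{eq:betti} leaves a chain with a nonzero term.
\end{proof}

\subsection{Boolean algebras}

For the Boolean algebra $B_n$, take $j=1$ in~\eqref{eq:main} and let $i=1+\max U$.
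The inner sum counts the permutations whose first $i$ entries increase and then have $d+2$ consecutive descents, and whose last $n-i$ entries increase.
Therefore
\[
\rank H_{d+1}(\Hom(C_{n-d},B_n);\ZZ)=\sum_{i=d+3}^n\binom ni\binom{i-1}{d+2}.
\]
For $d=0$ this is the first Betti number computed in~\cite{BWe}.
As an example with $d=1$, the complex $\Hom(C_5,B_6)$ has Poincar\'e polynomial $1+49t^2+20t^3$.
The last term comes from $U=\{1,2,4,5\}$.

\subsection{The role of the hypotheses}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Every finite connected simplicial complex $\Sigma$ is homotopy equivalent to $\Hom(P)$ for a CL-shellable poset $P$ of rank $3$.
In particular, $\Hom(P)$ can have torsion even if any two distinct elements of $P$ have at most two common upper covers.
\item[(b)] There is a graded lattice $L$ of rank $4$ for which $\Hom(C_3,L)$ has torsion.
\item[(c)] There is a Cohen--Macaulay lattice $L$ of rank $4$ for which $\Hom(C_3,L)$ has no optimal matching.
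\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $P$ have the vertices of $\Sigma$ in rank $1$ and its facets in rank $2$, ordered by incidence, together with $\zero$ and $\one$.
List the vertices so that each one after the first shares a facet with an earlier one.
This is a recursive atom ordering.

Relate a cell, recorded as $(A_1,A_2)$, to a nonempty face $\phi$ of $\Sigma$ if $\phi$ lies in every member of $A_2$.
The faces related to a given cell form a simplex.
The cells related to a given face $\phi$ are contracted by
\[
(A_1,A_2)\le(A_1\cup\phi,A_2)\ge(\phi,A_2)\le(\phi,\{\text{facets containing }\phi\}).
\]
So $\Hom(P)\simeq\Sigma$ by Theorem~\ref{thm:relation}.
For the last assertion, take $\Sigma$ to be a triangulation of $\mathbb{RP}^2$.

For (b) and (c), observe that if $L$ has rank at least $3$, then $W_3(L)$ contains every chain except $\{\zero,\one\}$.
Theorem~\ref{thm:model} then gives $\Hom(C_3,L)\simeq L\setminus\{\zero,\one\}$.
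The face lattice of a triangulation of $\mathbb{RP}^2$ proves (b).
For (c), take the face lattice of the $2$-skeleton of a triangulated Poincar\'e homology sphere.
It is Cohen--Macaulay, and $\Hom(C_3,L)$ is connected with $H_1=0$ but is not simply connected.
An optimal matching would have one critical vertex and no critical edges, which is impossible.
\end{proof}

Thus ``at most one'' cannot be relaxed to ``at most two'' in Theorem~\ref{thm:max}, and that theorem does not extend to $k=m-1$ for all lattices.
Neither part of Theorem~\ref{thm:all} extends to posets that are not lattices, and the Cohen--Macaulay property does not suffice for part (b).
We do not know whether, for $k<m$, CL-shellability can be weakened to shellability in part (b).

\begin{thebibliography}{99}

\bibitem{BK} E. Babson and D. N. Kozlov, \emph{Complexes of graph homomorphisms}, Israel J. Math. \textbf{152} (2006), 285--312.

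\bibitem{Bj80} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{Bj95} A. Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BWe} A. Bj\"orner and V. Welker, \emph{The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. \textbf{110} (1995), 277--313.

\bibitem{BH} B. Braun and W. K. Hough, \emph{Homomorphism complexes and maximal chains in graded posets}, European J. Combin. \textbf{81} (2019), 178--194; arXiv:1812.07335.

\bibitem{Davis} M. W. Davis, \emph{The homology of a space on which a reflection group acts}, Duke Math. J. \textbf{55} (1987), 97--104.

\bibitem{Farley} D. S. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology \textbf{42} (2003), 1065--1082.

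\bibitem{Forman} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{Garsia} A. M. Garsia, \emph{Combinatorial methods in the theory of Cohen--Macaulay rings}, Adv. Math. \textbf{38} (1980), 229--266.

\bibitem{Golod} E. S. Golod, \emph{On the homology algebra of a Shafarevich complex over free algebras}, Fundam. Prikl. Mat. \textbf{5} (1999), 97--100.

\bibitem{GS} V. S. Guba and M. V. Sapir, \emph{Diagram groups and directed $2$-complexes: homotopy and homology}, J. Pure Appl. Algebra \textbf{205} (2006), 1--47; arXiv:math/0301225.

\bibitem{Jonsson} J. Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.

\bibitem{KozlovTrees} D. N. Kozlov, \emph{Complexes of directed trees}, J. Combin. Theory Ser. A \textbf{88} (1999), 112--122.

\bibitem{KozlovBook} D. N. Kozlov, \emph{Combinatorial Algebraic Topology}, Springer, 2008.

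\bibitem{Polo} P. Polo, \emph{On Cohen--Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties}, Bull. London Math. Soc. \textbf{27} (1995), 425--434.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{SW} C. Severs and J. A. White, \emph{On the homology of the real complement of the $k$-parabolic subspace arrangement}, J. Combin. Theory Ser. A \textbf{119} (2012), 1336--1350.

\bibitem{StanleyBal} R. P. Stanley, \emph{Balanced Cohen--Macaulay complexes}, Trans. Amer. Math. Soc. \textbf{249} (1979), 139--157.

\bibitem{EC1} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Z} K. Ziemia\'nski, \emph{Directed path spaces via discrete vector fields}, arXiv:1708.02055.

\end{thebibliography}

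\end{document}
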